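\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Tt{{\mathbb T}^3}
\def\RPt{\bR\mathrm P^2}
\def\cE{{\cal E}}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A smooth triply periodic function\\ with chaotic plane sections in most directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Novikov--Maltsev conjecture, as stated by De Leo and Dynnikov, says that for every
smooth function on the three-torus the directions of chaotic plane sections form a set of
Hausdorff dimension less than two. We show that it is false in this generality, and so is
the weaker conjecture that this set has measure zero. Every compact set of totally
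irrational directions is chaotic for some $C^\infty$ function with just one degenerate
critical point. In particular, the measure of the chaotic directions can be arbitrarily
close to full. The conjecture for Morse functions is not decided here.
\end{abstract}

\section{Introduction}

In 1982 S.P.~Novikov~\cite{Nov82} asked for a description of the unbounded curves along
which planes cut the level surfaces of a triply periodic function. These curves are the
semiclassical trajectories of electrons in a metal in a magnetic field. By the work of
A.~Zorich~\cite{Zor84} and I.~Dynnikov~\cite{Dyn99}, for a generic function and a dense set
of plane directions every such curve runs along a straight strip. For the remaining
directions the curves may be chaotic, and the size of the set of chaotic directions is a
central question of the subject.

R.~De Leo and I.~Dynnikov~\cite{DD09} found this set for the skew polyhedron
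$\{4,6\,|\,4\}$ and proved that it has measure zero. They asked whether the measure is zero
for every function, and they recorded the stronger conjecture of~\cite{MN03} that the
Hausdorff dimension, for a non-empty set, always lies strictly between $1$ and $2$.
Later results have supported the conjecture. The fractal of~\cite{DD09}, now called the
Rauzy gasket, has dimension less than $2$~\cite{AHS16}, in fact between $1.19$ and
$1.7407$~\cite{GM,PS}, and this dimension equals its affinity exponent~\cite{JLPX,Jur}.
Dynnikov, Hubert, Mercat, Paris-Romaskevich and Skripchenko have announced the zero measure
property for the centrally symmetric problem in genus three, see~\cite{PR}.

In this paper we answer the question of~\cite{DD09} in the negative. We show that
\emph{any} compact set of totally irrational directions consists of chaotic directions of a
suitable $C^\infty$ function. The function has one degenerate critical point and is a Morse
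function elsewhere. This point lies on the chaotic level, so the example is not generic. It
does not settle the conjecture for Morse functions, for analytic functions, or for a fixed
smooth closed surface. It does show that smoothness is not enough, and that even for
trigonometric polynomials the directions in which some open curve fits in a strip of given
width can have arbitrarily small measure.

We encode a plane section by a bond configuration on the square lattice, as in percolation
models defined by rotations~\cite{Mee89} and in the proof of~\cite[Lemma~2]{DD09}. The state
of a bond is controlled by thin curved channels, which a plane can follow only if it has
the right direction. Curved tubes were used in this way in~\cite[Section~2]{DMN22} to
produce a stability zone that is not simply connected. The channels are added in infinitely
many stages, in the spirit of the Anosov--Katok method~\cite{AK70}. The main point is a
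renormalization step which tolerates the errors of all previous stages and uses only an
arbitrarily small neighborhood of one point.

\section{Chaotic directions of a triply periodic function}

Let $f$ be a smooth function on $\Tt=\bR^3/\bZ^3$. We also regard it as a periodic function
on $\bR^3$ and put $M_c=\{x\in\bR^3\;;\;f(x)=c\}$. For $H=(h_1:h_2:h_3)\in\RPt$, an
\emph{$H$-plane} is a plane $h_1x_1+h_2x_2+h_3x_3=\mathrm{const}$, and its intersection with
$M_c$ is an \emph{$H$-section}. The section is \emph{nonsingular} if $c$ is a regular value
of the restriction of $f$ to the plane. The direction $H$ is \emph{totally irrational} if
$h_1,h_2,h_3$ are linearly independent over $\mathbb Q$. A \emph{strip} is the part of a
plane between two parallel lines.

For a totally irrational $H$, the classification of~\cite{Dyn99,DD09} distinguishes three
cases. In the \emph{trivial} case all components of the $H$-sections are compact. In the
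\emph{integrable} case the unbounded regular components lie on two-tori, and each of them
is contained in a strip. The remaining case is called \emph{chaotic}. The set of directions
that are chaotic for some level of $f$ is denoted by $\cE(f)$. We use only the following
sufficient condition, which rules out the first two cases: $H\in\cE(f)$ if some
nonsingular $H$-section has an unbounded component that is contained in no strip. Such a
component is also a chaotic trajectory in the sense of~\cite{DMN22}.

The following statement appears in~\cite[Section~2]{DD09} and as Conjecture~4
in~\cite{DeL17}.

\begin{conjecture}
For every $f$ with $\cE(f)\ne\varnothing$ one has $1<\dim_H\cE(f)<2$.
\end{conjecture}

\section{A function with prescribed chaotic directions}

\begin{theorem}\label{main}
Let $K\subset\RPt$ be a compact set of totally irrational directions. There are a function
$f\in C^\infty(\Tt)$ and a point $o\in\Tt$ with $f(o)=0$ such that on $\Tt\setminus\{o\}$
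all critical points of $f$ are nondegenerate, zero is a regular value, and for every
$H\in K$ the following holds:
\begin{enumerate}
\item[\rm(1)] if $c\ne0$, all components of all $H$-sections of $M_c$ are compact;
\item[\rm(2)] almost every $H$-section of $M_0$ is nonsingular and has an unbounded
component;
\item[\rm(3)] no unbounded connected subset of an $H$-section of $M_0$ is contained in a
strip.
\end{enumerate}
In particular, $K\subset\cE(f)$.
\end{theorem}

The proof has two parts. Lemma~\ref{realize} realizes a prescribed family of bond
configurations by a smooth function. Proposition~\ref{step} is the inductive step in the
construction of this family.

We write directions from $K$ as $H=(\alpha:\beta:1)$ and identify $H$ with
$(\alpha,\beta)\in\bR^2$. We use $(x_1,x_2)$ as coordinates on each $H$-plane. Thus every
$H$-plane carries a copy of the square lattice $\bZ^2$ and of its dual. The edge dual to
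$e$ is denoted by $e^*$.

The vertical lines through the midpoints of the edges project to a union $\Sigma\subset\Tt$
of two circles. Points of $\Sigma$, and their lifts, are called \emph{sites}. The site of an
edge in an $H$-plane is its midpoint in that plane. We put $o=(1/2,0,0)$, and use the same
letter for its image in $\Sigma$.

\subsection{Realization of bond configurations}

\begin{lemma}\label{realize}
Let $P_+$ and $P_-$ be disjoint closed subsets of $K\times(\Sigma\setminus\{o\})$. There is
$f\in C^\infty(\Tt)$, with $f(o)=0$, which on $\Tt\setminus\{o\}$ has only nondegenerate
critical points and has zero as a regular value, and which has the following properties.
Let $H\in K$, and let $e$ be an edge with site $z$ in an $H$-plane $\Pi$.
\begin{enumerate}
\item[\rm(a)] If $(H,z)\in P_+$, the ends of $e$ are joined in $\Pi$ by a path on which
$f>0$ and which stays within distance $1/10$ of $e$.
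\item[\rm(b)] If $(H,z)\in P_-$, the ends of $e^*$ are joined in $\Pi$ by a path on which
$f<0$ and which stays within distance $1/10$ of $e^*$.
\item[\rm(c)] If $z=o$, then $f\geqslant0$ on $e$ and $f\leqslant0$ on $e^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the vertical line through the midpoint of $e$, let $\Delta$ be the horizontal
displacement from this line, with components $x$ along $e$ and $y$ along $e^*$. The
$H$-plane whose site has height $t$ is given by $x_3=t-H\cdot\Delta$. All the sets defined
below are repeated periodically.

Choose at most countably many points $H_k\in K$, numbers $0<\sigma_k\leqslant1$, and short
closed arcs $I_k\subset\operatorname{int}I_k^+$, $I_k^+\subset\Sigma\setminus\{o\}$, so that:
\begin{itemize}
\item the boxes $\{|H-H_k|\leqslant\sigma_k\}\times I_k$ cover $P_+$;
\item the boxes $\{|H-H_k|\leqslant200\sigma_k\}\times I_k^+$ are disjoint from $P_-$;
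\item every compact subset of $\Sigma\setminus\{o\}$ meets only finitely many $I_k^+$.
\end{itemize}
This is possible by compactness, applied to a sequence of compact pieces of
$\Sigma\setminus\{o\}$. We identify $I_k$ with an interval of heights, and put
$u_k=x_3+H_k\cdot\Delta$. On the $H$-plane with site $t$ we have
\begin{equation}\label{u}
u_k=t+(H_k-H)\cdot\Delta.
\end{equation}

Take radii $r_1<1/100$, $r_{k+1}<r_k/4$, and put $d_k=\sigma_kr_k$. Take
$0<\varepsilon_k<r_k/10$ with $\varepsilon_k\operatorname{diam}K\leqslant d_k/2$. For each of
the two pairs
$$(r,Q)=(r_k,\,20d_k\bZ),\qquad(r,Q)=(2r_k,\,20d_k\bZ+10d_k)$$
define
$$\begin{aligned}
R&=\{|\Delta|=r,\ y\geqslant0,\ \dist(u_k,I_k)\leqslant2d_k,\ \dist(u_k,Q)\geqslant d_k\},\\
N&=\{\bigl||\Delta|-r\bigr|<\varepsilon_k,\ y>0,\ \dist(u_k,I_k)<3d_k,\
\dist(u_k,Q)>d_k/2\}.
\end{aligned}$$
Thus $R$ is a stack of thin semicircular ribbons parallel to the $H_k$-planes. Let $R_k$
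and $N_k$ be the unions of these sets over the two pairs. The annuli
$\bigl||\Delta|-r\bigr|<\varepsilon_k$ are pairwise disjoint. By~\eqref{u} we can take $r_k$
so small that a plane with direction in $K$ meets $N_k$ only if its site lies in $I_k^+$.

Let $A_k$ consist of $R_k$ and of the parts $|x|\geqslant r_k$ of all edges with site in
$I_k$, in all planes with direction in $K$. Let $A_o$ be the union of the edges with site
$o$ in these planes. The sets $A_k$ can accumulate only on $A_o$, so
$A=A_o\cup\bigcup_kA_k$ is compact in $\Tt$. It meets $\Sigma$ only at $o$.

Let $B$ be the union of the vertical walls over all dual edges and of the sectors
$V=\{y\geqslant2|x|,\ |\Delta|\leqslant1/10\}$, with the open sets $N_k$ removed. This set
is compact. The walls over the edges meet the dual walls and the sectors only along
$\Sigma$, and the points of $R_k$ with $y>0$ belong to $N_k$. Hence $A\cap B=\{o\}$.

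Let $(H,t)\in P_+$ lie in the $k$th box. For one of the two pairs $(r,Q)$ we have
$\dist(t,Q)\geqslant5d_k$. By~\eqref{u}, $|u_k-t|\leqslant2d_k$ on the semicircle
$|\Delta|=r$, $y\geqslant0$ of the plane, so this semicircle lies in $R_k$. Together with
two pieces of $e$, it forms a path in $A\setminus\{o\}$ joining the ends of $e$.

Let $(H,t)\in P_-$. Near $e$ the plane meets finitely many sets $N_k$, and for each of them
$|H-H_k|>200\sigma_k$. On the arc $\{|\Delta|=r\}\cap V$ the oscillation of $u_k$ is at
least
$$(1-2/\sqrt5)\,r\,|H-H_k|>20d_k.$$
So $u_k\in Q$ at some point of the arc. The radial segment through this point crosses the
annulus without meeting $N_k$, since on it $u_k$ differs from its value at that point by at
most $d_k/2$. Between consecutive annuli we can move freely inside $V$. In this way we
pass from the upper end of $e^*$ to the site, and then along $e^*$ to its lower end, within
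$B\setminus\{o\}$. Finally, if the site is $o$, then $e\subset A$ and $e^*\subset B$.

It remains to find $f$ that is positive on $A\setminus\{o\}$ and negative on
$B\setminus\{o\}$. These are disjoint closed subsets of $\Tt\setminus\{o\}$. Take a smooth
function on $\Tt\setminus\{o\}$ equal to $1$ on the first set and to $-1$ on the second,
and subtract a regular value from $(-1,1)$. Multiply the result by a positive function that
decays so fast at $o$ that the product extends smoothly, with all derivatives zero at $o$.
The critical points other than $o$ lie off the zero level. We make them nondegenerate by a
locally finite sequence of perturbations supported in compact subsets of $\{f\ne0\}$. These
can be chosen so small that the signs are preserved and the $j$th one has $C^j$-norm less
than $2^{-j}$.
\end{proof}

\subsection{Schemes}

At each stage of the construction the edges that are already fixed will form, outside a
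sparse set of defects, an enlarged copy of the square lattice whose own edges are still
undecided. We now make this precise.

A \emph{frame} for $H$ is an affine map $\xi:\bR^3\to\bR^2$ with integer linear part whose
restriction to each $H$-plane is bijective. A \emph{node} is a point $x$ with
$\xi(x)\in(\frac12\bZ)^2$. It is a \emph{vertex}, \emph{edge}, or \emph{face node} according
to the cell of the square lattice with center $\xi(x)$. Edge nodes are horizontal or
vertical. The nodes fill a periodic family of parallel lines, which project to finitely
many circles in $\Tt$. In each $H$-plane they define a second square lattice, the
\emph{$\xi$-lattice}. Unless stated otherwise, distances in an $H$-plane are from now on
Euclidean distances in the coordinates $\xi$, and discs are closed.

A \emph{scheme} over $K'\subset K$ consists of the following data:
\begin{itemize}
\item a map $\xi$ that is a frame for all $H\in K'$, and an integer $S\geqslant1$;
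\item pairwise disjoint sets $O,C,G\subset\Sigma$, with $O$ and $C$ closed and $G$ open; an
edge of $\bZ^2$ in an $H$-plane is \emph{open} if its site is in $O$ and \emph{closed} if
its site is in $C$;
\item finitely many closed arcs on the circles of nodes; the nodes that project to these
arcs are \emph{bad}, and the others are \emph{good};
\item a locally constant $\bZ^3$-equivariant function $T$ on the good nodes. Its value is a
finite connected subgraph of $\bZ^2$ at a vertex node, a finite connected subgraph of the
dual lattice at a face node, and an edge of $\bZ^2$, called the \emph{gate}, at an edge
node.
\end{itemize}
We require the following for every $H\in K'$ and every $H$-plane.
\begin{enumerate}
\item[(S1)] For a good node $x$, the graph $T(x)$ lies within distance $3$ of $x$. If $x$ is
a vertex node, all edges of $T(x)$ are open. If $x$ is a face node, all edges crossed by
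$T(x)$ are closed. If $x$ is an edge node, the site of its gate is in $G$. Distinct edge
nodes have distinct gates.
\item[(S2)] If an edge node and the two adjacent vertex nodes are good, its gate joins their
graphs. If it and the two adjacent face nodes are good, the edge dual to its gate joins
their graphs.
\item[(S3)] Every disc of radius $100S$ contains fewer than $S/2$ bad nodes.
\item[(S4)] In the plane through $o$, the edge with midpoint $o$ is the gate of a horizontal
edge node, and there are no bad nodes within distance $10S$ of this node.
\end{enumerate}
The \emph{defect} of the scheme at $H$ is the measure of the set of $t\in[0,1]$ for which
the $H$-plane through $(0,0,t)$ has a bad node within distance $10S$ of this point.

A vertex of the $\xi$-lattice is \emph{safe} if it and the eight nodes around it are good.
It is \emph{very safe} if there are no bad nodes within distance $3S$ of it.

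\begin{lemma}\label{safe}
Let $X$ be a connected subset of an $H$-plane. There is a connected subgraph of the
$\xi$-lattice whose vertices are safe and lie within distance $2S$ of $X$, and which
contains all very safe vertices belonging to $X$.
\end{lemma}

\begin{proof}
Tile the plane by closed squares containing $S\times S$ vertices each. A bad node makes
vertices unsafe in at most two rows and two columns. By (S3), each square is crossed by a
row and by a column of safe vertices, and any two squares with a common side are crossed
together by a safe row or column. The squares that meet $X$ form a family connected through
common sides. The union of all these rows and columns, over this family, is connected. It
contains every vertex of a square in which some vertex is very safe.
\end{proof}

To exclude strips, we shall place the gates asymmetrically. The \emph{mark} of a horizontal
edge node $s$ is $s$ itself. The mark of a vertical edge node $s$ is $s-(0,1/6)$, in the
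coordinates $\xi$. Each vertex or face node has four adjacent edge nodes, and hence four
marks.

\begin{lemma}\label{marks}
There is an absolute constant $0<\kappa<1/10$ with the following property. For every line
$\lambda$ and every $p\in\lambda$, some vertex or face node within distance $3$ of $p$ has
marks on both sides of $\lambda$ at distance at least $\kappa$ from it.
\end{lemma}

\begin{proof}
The four marks of a vertex or face node span a convex quadrilateral, and these
quadrilaterals tile the plane. Their sides are shorter than $1$. The four sides that meet
at a mark have the distinct slopes $\pm2/3$, $\pm4/3$. So the segment of $\lambda$ of length
$2$ centered at $p$ cannot lie in the union of the sides, and it meets the interior of a
quadrilateral. The node of this quadrilateral is within distance $2$ of $p$. The uniform
bound follows because the pairs $(\lambda,p)$ modulo $\bZ^2$ form a compact space.
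\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Suppose we are given a scheme over $K'$ whose defect at $H_0\in K'$ is less than
$\varepsilon$, a number $\varepsilon'>0$, and a neighborhood $J_0$ of $o$ in $\Sigma$. Then
there are a neighborhood $K''$ of $H_0$ in $K'$ and a new scheme over $K''$, whose data we
denote by primes, such that:
\begin{enumerate}
\item[\rm(i)] $O\subset O'\subset O\cup G$, $C\subset C'\subset C\cup G$, and
$G'\subset G\cap J_0$.
\item[\rm(ii)] For $H\in K''$ the new defect is less than $\varepsilon'$, and
$\xi'$-distances are at most one tenth of $\xi$-distances. The midpoint of each new gate is
within $\xi'$-distance $\kappa/2$ of the mark of its node.
\item[\rm(iii)] For $H\in K''$ and all $t\in[0,1]$ outside a set of measure less than
$\varepsilon+\varepsilon'$, the following holds in the $H$-plane through $(0,0,t)$. Every old
vertex or face node within $\xi$-distance $4$ of this point is good, and its graph is
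contained in the graph of a good new node of the same type.
\end{enumerate}
\end{prop}

\begin{proof}
We first treat the direction $H_0$ and obtain a structure without bad nodes. Bad nodes
appear in the last step, when we pass to nearby directions. Let $\Pi_o$ be the $H_0$-plane
through $o$. Its image in $\Tt$ meets each circle of sites or nodes in a countable set.

\medskip\noindent\emph{Step 1. Choice of the new frame.}
Enlarge the bad arcs slightly so that no lift of their endpoints lies on $\Pi_o$. By
compactness, (S3), (S4) and the bound $\varepsilon$ on the defect persist under a small
enlargement and a small change of $H$. So, after shrinking $K'$, we may assume that they
hold on $K'$ for the enlarged arcs.

By (S4) there is an open arc $J\subset G\cap J_0$ containing $o$ with the following
property. In an $H_0$-plane, every edge with site in $J$ is the gate of a horizontal old
edge node that has no bad nodes within distance $10S$. We choose $J$ so that no lift of its
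endpoints lies on $\Pi_o$. Since $\alpha$ is irrational, every disc of some fixed radius in
every $H_0$-plane contains a site from $J$.

An integer covector $(\ell_1,\ell_2,\ell_3)$ restricts to an $H_0$-plane as
$(\ell_1-\alpha\ell_3,\ell_2-\beta\ell_3)$. By Kronecker's theorem these restrictions are
dense in $\bR^2$. Hence, for any large $\Lambda$, there is a frame $\xi'$ whose unit
coordinate vectors on $H_0$-planes, written in the old coordinates, are within distance $1$
of
$$\Lambda\,(1,-1)\quad\text{and}\quad\Lambda\,(1,1).$$
Both of them point to the right. We fix the constant term by $\xi'(o)=(1/2,0)$. Below,
$\Lambda$ is large in terms of the old scheme and $J$.

Finally, choose a vector $\theta$ of length less than $1/10$ in the $(x_1,x_2)$-plane such
that in $\Pi_o$ no point $m+\theta$, where $m$ is a new mark, is equidistant from two sites.
Here distance is measured in the coordinates $(x_1,x_2)$. This excludes only countably many
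lines of vectors $\theta$.

\medskip\noindent\emph{Step 2. Construction in one $H_0$-plane.}
For each new edge node $s$ with mark $m$, take the site from $J$ nearest to $m+\theta$ in
the coordinates $(x_1,x_2)$, breaking ties lexicographically. It belongs to the gate of an
old horizontal edge $g(s)$, which we call \emph{selected}. The $\xi$-distance from $g(s)$ to
$m$ is bounded independently of $\Lambda$. Let $g^-(s)$ and $g^+(s)$ be the left and right
ends of $g(s)$, and put $p^\pm(s)=g^\pm(s)\pm(3S,0)$ in the old coordinates. The vertices
$p^\pm(s)$ are very safe, and the segments $[g^\pm(s),p^\pm(s)]$ consist of safe vertices.

Let $a$ be a new vertex node. To the two new edges that leave $a$ in the positive coordinate
directions we attach the sign $-$, and to the other two the sign $+$. This gives four
points $p^\pm(s)$. Let $X(a)$ be the union of the segments joining these points to the
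point halfway between the selected edges of the two horizontal new edges at $a$. Let $U(a)$
be the $2S$-neighborhood of $X(a)$, in the old coordinates, together with the four segments
$[g^\pm(s),p^\pm(s)]$.

The sets $U(a)$ are pairwise disjoint for large $\Lambda$. Indeed, in the new coordinates
$U(a)$ tends, as $\Lambda\to\infty$, to the cross that joins $a$ to its four marks. Two such
crosses meet only at a common mark. Near this mark one of the two sets lies to the left of
the midpoint of the selected edge, and the other lies to the right.

By Lemma~\ref{safe} there is a tree in the old lattice whose vertices are safe and lie in
$U(a)$, and which contains the four ends $g^\pm(s)$. Take the lexicographically first such
tree and call it the \emph{skeleton} of $a$.

Let $F_0$ be the union of all skeletons and all selected edges. Contracting the skeletons
turns $F_0$ into a plane graph isomorphic to the square lattice. Deleting the vertices of
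an elementary four-cycle leaves the square lattice connected, so each such cycle bounds a
face. Every edge lies on two such cycles, so there are no other faces. Thus the faces of
$F_0$ correspond to the new face nodes. Each face lies in the convex hull of four
skeletons, and therefore within $\xi'$-distance $3/2$ of its node.

Let $\Gamma$ be the set of safe vertices that can be joined to $F_0$ through safe vertices.
By Lemma~\ref{safe}, it contains all very safe vertices. Join each vertex of
$\Gamma\setminus F_0$ to the first of its neighbors, in a fixed order of the four
directions, that is closer to $F_0$ in the graph metric of $\Gamma$. This extends the
skeletons to disjoint trees $F(a)$ that cover $\Gamma$. Each added branch stays in one face
of $F_0$ and does not disconnect it. Let $F$ be the union of these trees and the selected
edges.

For a new face node $b$, let $F(b)$ be the set of old faces that lie in the corresponding
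face of $F$ and have a vertex in $\Gamma$. We regard $F(b)$ as a dual graph, joining two old
faces across a common edge if this edge is not in $F$ and has an end in $\Gamma$. This graph
is connected. To see this, walk along the boundary of the face of $F$, turning around each
vertex through the old faces adjacent to it. Since $F$ is connected, the walk visits all
of $F(b)$.

We now define the new graphs:
\begin{itemize}
\item $T'(a)$ is the union of the old graphs of the vertices of $F(a)$ and the gates of its
edges;
\item $T'(b)$ is the union of the old graphs of the faces in $F(b)$ and the duals of the
gates of the edges crossed by $F(b)$;
\item $T'(s)$ is the gate of $g(s)$.
\end{itemize}
All old nodes used here are good, because the vertices of $\Gamma$ are safe. By the old
condition (S2), the graphs $T'(a)$ and $T'(b)$ are connected and satisfy the new condition
(S2). For large $\Lambda$ they lie within $\xi'$-distance $5/2$ of their nodes, and the
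midpoints of the new gates lie within $\kappa/4$ of the marks. We also note that
\begin{equation}\label{nested}
\parbox{0.82\textwidth}{the old graph of a very safe vertex, or of a face adjacent to one,
is contained in the graph of a new node of the same type.}
\end{equation}

\medskip\noindent\emph{Step 3. Dependence on the plane.}
Carry out Step~2 in every $H_0$-plane. Let $O^*$ be the set of sites of the gates of edges
of the trees $F(a)$. Let $C^*$ be the same set for the edges crossed by the graphs $F(b)$,
and $G^*$ the same set for the selected edges. Every site lies on one $H_0$-plane, distinct
edge nodes have distinct gates, and all our rules commute with $\bZ^3$. Hence $O^*,C^*,G^*$
are well-defined disjoint subsets of $G$, and $G^*\subset J$.

Any bounded part of the construction is determined by the following data in a larger
bounded region: which old nodes are bad, the old function $T$, and which site from $J$ is
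nearest to each shifted mark. When the plane moves vertically, these data change only at a
discrete set of moments. At such a moment the plane contains an endpoint of a bad arc, an
endpoint of $J$, or a tie. Consequently $O^*,C^*,G^*$ are finite unions of arcs and points,
and $T'$ has finitely many discontinuities modulo $\bZ^3$.

Let $Z\subset\Tt$ be the finite set formed by the boundary points of $O^*,C^*,G^*$ in
$\Sigma$ and the endpoints of the old bad arcs. Let $Y$ be the set of new nodes $x$, modulo
$\bZ^3$, such that either $T'$ is discontinuous at $x$, or the disc of $\xi'$-radius $10$
about $x$ in its $H_0$-plane contains a lift of a point of $Z$. The set $Y$ is finite.

By Step~1, the plane $\Pi_o$ contains no endpoint of a bad arc, no endpoint of $J$, and no
tie. Hence it contains no lift of a point of $Z$ or of $Y$. Moreover, $o$ is a horizontal
new edge node, and it is the site nearest to $o+\theta$. So $T'(o)$ is the edge with
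midpoint $o$, and $o$ is an interior point of $G^*$.

\medskip\noindent\emph{Step 4. Nearby directions.}
Put $S'=2|Y|+1$. Declare a new node bad if it lies in the closed $\eta$-neighborhood of $Y$
on the circles of nodes. We claim that for small $\eta$, and $H$ close to $H_0$, conditions
(S3) and (S4) hold and the defect is less than $\varepsilon'$.

Since $H_0$ is totally irrational, an $H_0$-plane contains at most one lift of each point of
$Y$. By compactness, a disc of radius $100S'$ in an $H$-plane then contains at most $|Y|$ bad
nodes, which gives (S3). Condition (S4) follows since $\Pi_o$ misses $Y$. For $\eta=0$ and
$H=H_0$ the set of $t$ in the definition of the defect is finite. For small $\eta$ and
nearby $H$ it lies in a small neighborhood of that finite set. This proves the claim, and we
fix $\eta$.

By compactness there is $\delta>0$ such that, for every good new node $x$, the disc of
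$\xi'$-radius $10$ about $x$ in its $H_0$-plane stays at Euclidean distance at least
$2\delta$ from the lifts of $Z$. Put
$$O'=O\cup\{z\in O^*\;;\;\dist(z,Z)\geqslant\delta\},\qquad
C'=C\cup\{z\in C^*\;;\;\dist(z,Z)\geqslant\delta\},$$
and let $G'$ be the interior of $G^*$. These sets are disjoint, the first two are closed,
and (i) holds.

Let $x$ be a good new node, and let $\Pi$ and $\Pi_0$ be the $H$-plane and the $H_0$-plane
through $x$. Say that sites or nodes of the two planes \emph{correspond} if they lie on the
same line of sites or nodes. Take $K''$ so small that, for $H\in K''$ and within
$\xi'$-distance $9$ of $x$, corresponding points are closer than $\min(\delta,\eta)$. In
this region we then have:
\begin{itemize}
\item corresponding old nodes are both bad, or both good with the same graph;
\item if a site of $\Pi_0$ is in $O^*$, $C^*$ or $G^*$, the corresponding site of $\Pi$ is
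in $O'$, $C'$ or $G'$, respectively;
\item a good new node of $\Pi$ has the same graph as the corresponding node of $\Pi_0$.
\end{itemize}
The edges of the old graphs have the required states in $\Pi$ by the old condition (S1),
which holds for $H$. So Step~2, applied in $\Pi_0$, gives (S1) and (S2) for the new scheme
in $\Pi$. The distance estimates in (S1) and (ii) hold for $H_0$ with a margin, and hence
hold on $K''$ if it is small. The new gates are distinct because they are close to their
marks.

For (iii), discard the values of $t$ counted by the old or the new defect. For any other
$t$, choose a new node $x$ within $\xi'$-distance $1$ of $(0,0,t)$. It is good, so the
comparison above applies. All old vertices within $\xi$-distance $5$ of $(0,0,t)$ are very
safe in $\Pi$, and hence in $\Pi_0$. Now apply~\eqref{nested} in $\Pi_0$. The new node it
provides corresponds to a node of $\Pi$ within $\xi'$-distance $5$ of $(0,0,t)$. That node
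is good and has the same graph.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We start with the trivial scheme over $K$. It has $\xi=(x_1,x_2)$, $S=1$,
$O=C=\varnothing$, $G=\Sigma$, no bad nodes, and $T(x)$ equal to the vertex, edge or dual
vertex of $\bZ^2$ at $x$.

The set $K$ misses all lines $\alpha=q$ and $\beta=q$ with $q\in\mathbb Q$. So it can be cut
into finitely many disjoint compact pieces of arbitrarily small diameter. Using
Proposition~\ref{step} and compactness, we obtain successively finer finite partitions of
$K$ into compact pieces, with a scheme over each piece. We arrange that at stage $n$ the
defect is less than $2^{-n}$ and, for $n\geqslant1$, the set $G$ lies within distance $1/n$
of $o$.

For $H\in K$, denote by $\xi_n,S_n,O_n,C_n,G_n,T_n$ the data of the $n$th scheme over the
piece containing $H$. Put
$$P_+=\Bigl\{(H,z)\;;\;z\in\bigcup_nO_n\Bigr\},\qquad
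P_-=\Bigl\{(H,z)\;;\;z\in\bigcup_nC_n\Bigr\}.$$
These sets are disjoint. They avoid $K\times\{o\}$, since $o\in G_n$ for all $n$. By (i),
only finitely many stages contribute outside any neighborhood of $o$, so they are closed in
$K\times(\Sigma\setminus\{o\})$. Let $f$ be given by Lemma~\ref{realize}.

Fix $H\in K$. In an $H$-plane, each path of open edges is followed by a path on which $f>0$,
and each dual path crossing closed edges is followed by a path on which $f<0$. By (ii),
$\xi_n$-distances are at most $10^{-n}$ times distances in $(x_1,x_2)$.

\medskip\noindent\emph{Proof of \rm(1).}
Let $c\ne0$. By Lemma~\ref{realize}(c) and uniform continuity, there is $n$ such that
$f>-|c|$ on $e$ and $f<|c|$ on $e^*$ whenever the site of $e$ lies in $G_n$.

Let $p$ be a point of an $H$-plane. By (S3) there is a rectangle of the $\xi_n$-lattice
around $p$ whose boundary consists of safe vertices and whose sides are at distances
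between $10$ and $S_n+11$ from $p$. The graphs and gates along this boundary contain a closed
path. By (S1) the path stays close to the boundary, so it winds around $p$. This gives a
closed curve around $p$ on which $f>-|c|$. The face nodes just outside the rectangle give,
in the same way, a closed curve around $p$ on which $f<|c|$. One of the two curves misses
$M_c$. So the component of the section through any point $p\in M_c$ is bounded.

\medskip\noindent\emph{Proof of \rm(2).}
By the Borel--Cantelli lemma, for almost every $t$ there is $n_0$ with the following
property. For all $n\geqslant n_0$, statement (iii) holds for the step from $n$ to $n+1$, and
the plane through $(0,0,t)$ has no bad nodes of stage $n$ within $\xi_n$-distance $10$ of
this point.

Take a vertex node $y_{n_0}$ within $\xi_{n_0}$-distance $4$ of $(0,0,t)$. By (iii) we find
vertex nodes $y_n$ with $T_n(y_n)\subset T_{n+1}(y_{n+1})$. The induction continues because
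the $\xi_{n+1}$-distance from $y_{n+1}$ to $(0,0,t)$ is at most $3+(3+4)/10<4$. For
$n\geqslant1$ the graph $T_n(y_n)$ contains ends of two opposite gates, so its diameter in
$(x_1,x_2)$ is at least $10^n/2$. Therefore $\{f>0\}$ has an unbounded component in this
plane. The same argument with face nodes gives an unbounded component of $\{f<0\}$.

By Sard's theorem, almost every $H$-section of $M_0$ is nonsingular. Suppose such a section
consisted of closed curves only. They would form a locally finite family of disjoint
circles. Any two components of the complement would be separated by one of the circles, so
at most one of them would be unbounded. This contradicts the previous paragraph.

\medskip\noindent\emph{Proof of \rm(3).}
Suppose that an unbounded connected subset $X$ of an $H$-section of $M_0$ lies in a strip
with middle line $\lambda$. Take $n$ so large that the strip has $\xi_n$-width less than
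$\kappa/10$ and $10^{-n}<\kappa/10$. Fix $x\in X$ and a direction along $\lambda$ in which
$X$ is unbounded.

Starting from the projection of $x$ to $\lambda$ and moving in this direction, place points
on $\lambda$ at distances $30,60,\ldots,30\lceil S_n/2\rceil$. By (S3), one of them, $p$, has
no bad nodes within distance $10$. Let $y$ be the node given by Lemma~\ref{marks} for
$(\lambda,p)$. The connected graph $T_n(y)$ contains an end of each of the four adjacent
gates, or of their duals if $y$ is a face node. By (ii), two of these ends lie outside the
strip, on opposite sides of it.

Hence the strip is crossed, within distance $7$ of $p$, by a path on which $f\ne0$. This
path separates $x$, inside the strip, from the distant points of $X$. This is impossible,
since $X$ is connected and $f=0$ on $X$. \qed

\section{Measure of the set of chaotic directions}

We normalize the standard measure on $\RPt$ to have total mass $1$.

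\begin{corollary}\label{measure}
For every $\varepsilon>0$ there is $f\in C^\infty(\Tt)$ with only one degenerate critical
point such that $\cE(f)$ contains a compact set of measure greater than $1-\varepsilon$. In
particular $\dim_H\cE(f)=2$, and the Conjecture is false for smooth functions.
\end{corollary}

\begin{proof}
The directions that are not totally irrational form a countable union of lines. So the
totally irrational ones contain a compact set of measure greater than $1-\varepsilon$. Apply
Theorem~\ref{main} to this set.
\end{proof}

The example also has a consequence for generic and analytic functions.

\begin{corollary}\label{analytic}
For all $\varepsilon,w>0$ there are a compact set $K\subset\RPt$ of measure greater than
$1-\varepsilon$ and a non-empty $C^0$-open set of functions $g$ on $\Tt$ with the following
property. For $H\in K$, no unbounded component of an $H$-section of a level of $g$ lies in a
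strip of width $w$. This open set contains trigonometric polynomials that are Morse
functions.
\end{corollary}

\begin{proof}
Take $K$ and $f$ as in Corollary~\ref{measure}. We claim that a neighborhood of $f$ has the
required property. Otherwise there are $g_k\to f$, directions $H_k\in K$, and unbounded
components $X_k$ of $H_k$-sections of levels $\{g_k=c_k\}$ that lie in strips of width $w$.
After lattice translations, $X_k$ contains a point $x_k$ of the unit cube.

For each $m\in\mathbb N$, the set $X_k$ contains a continuum that joins $x_k$ to the
boundary of the ball of radius $m$ about $x_k$, inside this ball. Pass to a subsequence
along which the points, the levels, the strips and, for every $m$, these continua converge.
The union of the limit continua is an unbounded connected subset of an $H$-section of some
$M_c$, with $H\in K$, and it lies in a strip. This contradicts (1) if $c\ne0$ and (3) if
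$c=0$. The last assertion holds because Morse trigonometric polynomials are dense.
\end{proof}

Thus a zero measure theorem for Morse functions cannot be uniform in the function: there
is no width $w$ that accounts for a fixed positive share of the directions. Our construction
needs infinitely many channels accumulating at $o$, and gives no information on the measure
of $\cE(f)$ when the topology of the levels is bounded. The Conjecture should therefore be
stated with a hypothesis that excludes such points, for example that $f$ is a Morse function
or is real analytic.

\end{document}
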